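\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\St}{\widetilde{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\epst}{\widetilde{\varepsilon}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\im}{im}

\theoremstyle{plain}
\newtheorem{T}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rmk}[Thm]{Remark}

\begin{document}

\title{The Kummer-Chern-Eisenstein Motive\\ and Four Points on a Line}
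\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A.~Caspar showed that an extension in the second cohomology of a Hilbert modular surface has the realisations of the Kummer motive of a unit. We give a short topological proof. The Kummer motive is the relative homology of one fibre of a $\C^*$-bundle over the surface, and the bundle projection carries it isomorphically onto Caspar's extension. This treats all realisations at once.

\emph{Classification:} 11F41, 11F80, 14G35, 11G18
\end{abstract}

\section*{Introduction}

Fix a prime $D\equiv 1 \pmod 4$ such that $F=\Q(\sqrt D)\subset\R$ has narrow class number one. We write $\Theta$ for the conjugation of $F$, $\chi_D$ for its quadratic character and $\alpha$ for the $l$-adic cyclotomic character. Let $\eps>1$ be the square of the fundamental unit, and put
\[
\epst:=\eps^{-1/(2\zeta_F(-1))}\in F^*\otimes\Q .
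\]
For a positive $a\in F^*$ of norm one, define $\tau_a:\Gal(\Qbar/\Q)\to\Z_l$ by
\begin{equation}\label{tau}
\sigma\bigl(a^{1/l^m}\bigr)^{\chi_D(\sigma)}=\zeta_{l^m}^{\tau_a(\sigma)}\,a^{1/l^m}\qquad(m\ge1),
\end{equation}
with positive real roots and $\zeta_{l^m}=\exp(2\pi i/l^m)$. On $\Gal(\Qbar/F)$ this is the usual Kummer cocycle. For $r\in\Q$ we set $\tau_{a^r}:=r\tau_a$.

Let $S/\Q$ be the Hilbert modular surface of level one, and let $L_1$, $L_2$ be the line bundles of modular forms of weights $(2,0)$, $(0,2)$. Dividing $H^2(S,\Q(1))$ by its cuspidal part and by $c_1(L_1\otimes L_2)$, Caspar \cite{Cas} obtains the \emph{Kummer-Chern-Eisenstein motive}
\[
0\to\Q(0)\chi_D\to M\to\Q(-1)\to0 ,
\]
denoted there by $H^2_{\mathrm{CHE}}(S,\Q(1))(-)$. The left term is generated by the class $c=c_1(L_1\otimes L_2^{-1})$. A generator of the right term is fixed by orienting the polygon that resolves the cusp. His main results are the following two theorems.

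\begin{T}\label{T1}
For every prime $l$, the class of $M_l$ in $\Ext^1(\Q_l(-1),\Q_l(0)\chi_D)$ is $\epst$. The Galois representation on $M_l$ is
\[
\sigma\mapsto\begin{pmatrix}\chi_D(\sigma)&\tau_{\epst}(\sigma)\alpha^{-1}(\sigma)\\0&\alpha^{-1}(\sigma)\end{pmatrix},
\]
and it cuts out the Kummer extension $F(\sqrt[l^\infty]{\epst},\zeta_{l^\infty})$.
\end{T}

\begin{T}\label{T2}
The class of the Hodge-de Rham realisation $M_\infty$ is $\log\epst$.
\end{T}

We read off both from a single isomorphism. Let $G/\Q$ be the norm-one torus of $F$, that is, a projective line with two conjugate points removed. Let $\gamma$ be the counterclockwise unit circle in $G(\C)=\C^*$, and $p$ the real segment from $1$ to $\eps^{-2}$.

\begin{T}\label{T3}
There is an isomorphism of motives over $\Q$
\[
\Psi:H_1(G,\{1,\eps^{-2}\})\xrightarrow{\ \sim\ }M(1)
\]
which sends $\gamma$ to $c/(4\zeta_F(-1))$ and $p$ to a lift of the generator of the right term.
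\end{T}

The idea is as follows. The slopes $dz_2/dz_1\ne0,\infty$ of tangent lines form a $\C^*$-bundle $P$ over the compactified surface, and $G$ is its fibre over a corner of the polygon. The polygon, lifted to $P$ with constant slope, fails to close up: its ends are the points $\eps^{-2}$ and $1$ of $G$. So $p$ completes it to a loop. Every loop in $P$ bounds a rational $2$-chain, and $\Psi$ is the projection of this chain to the surface.

Caspar proves Theorem \ref{T1} by a diagram chase in the \'etale cohomology of $\mu_{l^m}$ and $\mathbb G_m$ for the dual motive, and Theorem \ref{T2} with Eisenstein series. Wildeshaus \cite{Wi} lifted the extension to Voevodsky's category. The closest later proofs are those of Davidescu and Scholl \cite{DS} and of Silliman \cite{Si}, which also cover totally real fields of higher degree. Both identify the extension class with the Abel-Jacobi class of a line bundle on the boundary. They do this with Chern classes in absolute \'etale cohomology, and again in absolute Hodge cohomology. In \cite{DS} the tools are the Hochschild-Serre and Cartan spectral sequences and a compatibility lemma of Jannsen. In Hodge theory the underlying principle goes back to Carlson \cite{Car}; see also \cite[Proposition 3.12]{Fr}.

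We use none of these results or tools. Their place is taken by the Gysin sequence of $P$, the exact sequence of a pair and Stokes' formula. Two observations are taken from \cite{Cas}, and are reproved below: the unit is the gluing constant of a line bundle around the polygon, and the zeta value is a self-intersection number. Our frame of the logarithmic tangent bundle is classical and is used in \cite{Si}. Killing a Chern class on its $\C^*$-bundle is also a standard device. What appears to be new is its use to exhibit the Kummer motive itself in a fibre.

\section{The Kummer-Chern-Eisenstein Motive}

As in \cite{Cas}, a motive is given by its Betti, de Rham and $l$-adic realisations with their comparison isomorphisms. Motives in this sense form an abelian category, on which the Betti realisation is exact and faithful. The cohomology of a pair of varieties over $\Q$ is a motive, and so is its dual, the homology. Maps induced by morphisms of pairs, connecting maps, cup products and traces are morphisms of motives \cite{De,Hu}. Hence all computations with such maps can be made in singular homology.

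Coefficients are rational unless indicated. When naming elements, we trivialise Tate twists by $2\pi i$ and by $(\zeta_{l^m})_m$.

\subsection{Hilbert Modular Surfaces}

We have $S(\C)=\Gamma\backslash\mathfrak H^2$ with $\Gamma=\PSL_2(\cO_F)$ and coordinates $z_j=x_j+iy_j$. Let $\St=S\cup C$ be the projective surface obtained by resolving the cusp. Its only singularities are the finitely many elliptic points. These are quotient singularities, so $\St$ satisfies Poincar\'e duality rationally, and its smooth locus $X$ has the same homology and cohomology in degrees $\le2$. We use the following classical facts.

\begin{enumerate}
\item[(a)] (\cite[\S2]{Hi}, \cite[Chapter II]{vdG}.) The curve $C$ is a polygon of rational curves with negative definite intersection matrix. It has a neighbourhood $U/\eps^{\Z}$, where $U$ is the union of $\cO_F\backslash\{y_1y_2>R_0\}$ and an infinite chain of projective lines. The unit $\eps$ acts by $(z_1,z_2)\mapsto(\eps z_1,\eps^{-1}z_2)$ and shifts the chain. The surface $U$ is covered by charts $(u,v)$, one centred at each node, in which the chain is $uv=0$ and
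\[
2\pi i\,z_1=A\log u+B\log v,\qquad 2\pi i\,z_2=A^\Theta\log u+B^\Theta\log v .
\]
Here $(A,B)$ is a $\Z$-basis of $\cO_F$ depending on the node.

\item[(b)] (\cite[\S5]{Ra}; see also \cite{HLR,La}.) The pair $(\St,C)$ is defined over $\Q$. The nodes of $C$ are rational points, and the completed local ring of $\St$ at a node is $\Q[[u,v]]$.

\item[(c)] (\cite[IV.6]{vdG}.) $H_1(\St)=0$.

\item[(d)] (Siegel; \cite[IV.1]{vdG}.) The forms $\eta_j=dx_j\wedge dy_j/(2\pi y_j^2)$ satisfy $\int_S\eta_1\wedge\eta_2=2\zeta_F(-1)$.
\end{enumerate}

Fix a node $\hat q$ of the chain, with image $q\in C$. We orient the polygon by the generator $\lambda\in H_1(C,\Z)$ that is the image of a path in the chain from $\eps^{-1}\hat q$ to $\hat q$.

\subsection{The Line Bundles of Modular Forms}

Let $\cT$ be the sheaf of vector fields on $\St$ tangent to $C$, and put $\partial_j=\partial/\partial z_j$. In each chart of (a) it has the frame
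\begin{equation}\label{frame}
u\partial_u=\frac{A\partial_1+A^\Theta\partial_2}{2\pi i},\qquad
v\partial_v=\frac{B\partial_1+B^\Theta\partial_2}{2\pi i}.
\end{equation}
So $\partial_1,\partial_2$ is a frame on all of $U$, including the chain. Hence over $\C$ we have $\cT|_X=L_1^{-1}\oplus L_2^{-1}$, where $L_j$ is locally generated by $dz_j$. Put $L=L_1\otimes L_2^{-1}$ and $c=c_1(L)\in H^2(X)=H^2(\St)$. We use the same letter for the restriction of $c$ to $S$ and for its Poincar\'e dual.

\begin{Lem}\label{square}
The class $c$ vanishes on $C$, and $c\cdot c=-4\zeta_F(-1)\neq0$.
\end{Lem}

\begin{proof}
The Poincar\'e metric gives a connection $\nabla$ on $L$ away from $C$, with Chern form $\eta=\eta_1-\eta_2$. In the frame $dz_1\otimes\partial_2$ its connection form is $-2\pi i\psi$, where $\psi=(dz_1/y_1-dz_2/y_2)/2\pi$. Let $f$ be a cut-off function supported in $U/\eps^\Z$ and equal to $1$ near $C$. Then $\nabla+2\pi i f\psi$ extends over $C$, and its Chern form $\eta-d(f\psi)$ vanishes near $C$. By Stokes' formula, $c\cdot c$ differs from $\int_S\eta^2$ by the limit of the boundary terms $\int_{y_1y_2=R}\psi\wedge\eta=O(1/R)$. Finally $\eta^2=-2\eta_1\wedge\eta_2$, and (d) applies.
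\end{proof}

\subsection{The Construction of the Motive}

Poincar\'e duality identifies $H^2(S)(2)$ with $H_2(\St,C)$, and (c) gives an exact sequence
\[
H_2(C)\to H_2(\St)\to H_2(\St,C)\xrightarrow{\ \partial\ }H_1(C)=\Q\lambda\to0 .
\]
By negative definiteness, $H_2(\St)=H_2(C)\oplus H_2(C)^\perp$. The second summand is the image of $H_2(S)=H^2_c(S)(2)$. So it maps isomorphically onto the interior cohomology $H^2_!(S)(2)$, and it contains $c$ by Lemma \ref{square}.

The definition of $M$ rests on the orthogonal decomposition
\[
H^2_!(S)=H^2_{\mathrm{cusp}}(S)\oplus\Q[\eta_1+\eta_2]\oplus\Q c
\]
(\cite[1.8]{HLR}, \cite[XI.2]{vdG}): one divides $H^2(S)(1)$ by the first two summands. Together they are the image of $c^\perp=\{\Sigma\in H_2(\St):\langle c,\Sigma\rangle=0\}$. Thus
\begin{equation}\label{M}
M(1)=H_2(\St,C)/\im(c^\perp),\qquad 0\to\Q c\to M(1)\xrightarrow{\ \partial\ }\Q\lambda\to0 .
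\end{equation}
The image in $M(1)$ of a class $\Sigma\in H_2(\St)$ is
\begin{equation}\label{proj}
\frac{\langle c,\Sigma\rangle}{c\cdot c}\;c .
\end{equation}

\begin{Rmk}\label{conv}
In \cite{Cas} the elliptic points are resolved. This adds to $H^2_!(S)$ an orthogonal summand spanned by the exceptional curves. It has to be divided out as well to obtain a motive of rank two, and the result is the same $M$.

Changing the sign of $c$ or of $\lambda$ inverts the extension class. With our orientation, a class in $H^2(S)$ lifting $\lambda$ has period $+1$ on the torus $\R^2/\cO_F$ at the cusp, oriented by $dx_1\wedge dx_2$. This is the orientation of the boundary class in \cite[Section 3]{Cas}.
\end{Rmk}

\subsection{The Bundle of Slopes}

Let $\pi:P\to X$ be the bundle of those lines in $\cT|_X$ that differ from $L_1^{-1}$ and $L_2^{-1}$. Such a line is spanned by a vector $\partial_1+t\partial_2$ with \emph{slope} $t\in\C^*$. It is the graph of $t\,dz_1\otimes\partial_2\in L$, so $P(\C)$ is $L$ minus its zero section. On the fibre over $q$ we use the coordinate $t$ taken at $\hat q$.

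Let $C'\to C$ be the normalisation at the single node $q$. It is defined over $\Q$. Over $\C$ it is the part of the infinite chain that starts at $\eps^{-1}\hat q$ and ends at $\hat q$. These two points of $C'$ are rational by (b).

\begin{Lem}\label{slopes}
\begin{enumerate}
\item[(i)] The bundle $P$ is defined over $\Q$. Its fibre over $q$ is the norm-one torus $G$; that is, $t(\sigma g)=\sigma(t(g))^{\chi_D(\sigma)}$ for its $\Qbar$-points $g$.
\item[(ii)] The map $C'\to C$ has a lift $s:C'\to P$ over $\Q$ which starts at $t=\eps^{-2}$ and ends at $t=1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Let $J$ act by $\sqrt D$ on $L_1^{-1}$ and by $-\sqrt D$ on $L_2^{-1}$. As $\cT$ is reflexive, $J$ extends over the elliptic points, and it is algebraic by GAGA. In the frame \eqref{frame} at $q$, its matrix is that of multiplication by $\sqrt D$ in the basis $(A,B)$, which is rational. By (b), $J$ therefore agrees with its $\Aut(\C)$-conjugates in the formal neighbourhood of $q$, hence everywhere. So $J$ is defined over $\Q$, and so is $P$, the complement of its eigenlines. By \eqref{frame}, the rational vectors in the fibre of $\cT$ at $q$ are the $(\mu\partial_1+\mu^\Theta\partial_2)/2\pi i$ with $\mu\in F$. Thus $t$ is the quotient of two conjugate linear forms over $F$, and $t^\Theta=t^{-1}$.

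(ii) Take the line of slope $1$ at every point of $C'\subset U$. At $\hat q$ this gives $t=1$. The line at $\eps^{-1}\hat q$ has to be moved to $\hat q$ by $\eps$, which sends $\partial_1+\partial_2$ to $\eps\partial_1+\eps^{-1}\partial_2$. This gives $t=\eps^{-2}$. The lift is algebraic by GAGA. Any two lifts differ by a map $C'\to\C^*$, which is constant. So $s$ is the only lift that ends at the rational point $t=1$, and hence it is defined over $\Q$.
\end{proof}

\subsection{The Kummer Motive in the Fibre}

\begin{Thm}[= Theorem \ref{T3}]\label{main}
Let $K=H_1(G,\{1,\eps^{-2}\})=\Q\gamma\oplus\Q p$. There is an isomorphism of motives $\Psi:K\to M(1)$ with
\[
\Psi(\gamma)=\frac{c}{4\zeta_F(-1)},\qquad\partial\Psi(p)=\lambda .
\]
\end{Thm}

\begin{proof}
Put $W=G\cup s(C')\subset P$. The chain $s(C')$ is connected and simply connected, and it meets $G$ exactly in $\{1,\eps^{-2}\}$. So we have isomorphisms
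\[
K\xrightarrow{\ \sim\ }H_1(W,s(C'))\xleftarrow{\ \sim\ }H_1(W).
\]
Under them, $p$ becomes the loop that follows $s(C')$ from $\eps^{-2}$ to $1$ and returns along $p$. This loop projects to $\lambda$.

The Gysin sequence of the $\C^*$-bundle $P$ reads
\[
H_2(P)\xrightarrow{\ \pi_*\ }H_2(X)\xrightarrow{\langle c,\,\cdot\,\rangle}\Q\to H_1(P)\to H_1(X)=0 .
\]
Since $c\ne0$, it gives $H_1(P)=0$ and $\pi_*H_2(P)=c^\perp$. The exact sequence of the pair $(P,W)$ and the map $\pi:(P,W)\to(\St,C)$ now define $\Psi$ as the composite
\[
K\simeq H_1(W)\xleftarrow[\ \sim\ ]{\partial}\frac{H_2(P,W)}{\im H_2(P)}\xrightarrow{\ \pi_*\ }\frac{H_2(\St,C)}{\im(c^\perp)}=M(1).
\]
All the varieties and maps are defined over $\Q$ by Lemma \ref{slopes}, so $\Psi$ is a morphism of motives. As $\pi_*$ commutes with $\partial$, we have $\partial\Psi(p)=\lambda$.

To find $\Psi(\gamma)$, choose a smooth rational $2$-chain $\Delta$ in $P$ with boundary $\gamma$. It projects to a class $\Sigma\in H_2(X,q)=H_2(X)$. A connection on $L$ gives a $1$-form $\theta$ on $P$ that restricts to $dt/(2\pi i\,t)$ on the fibres, and $-d\theta$ is the pull-back of its Chern form. Hence
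\[
\langle c,\Sigma\rangle=-\int_\Delta d\theta=-\int_\gamma\theta=-1 .
\]
By \eqref{proj} and Lemma \ref{square}, $\Psi(\gamma)=-c/(c\cdot c)=c/(4\zeta_F(-1))$. By \eqref{M}, $\Psi$ maps a basis to a basis, so it is an isomorphism.
\end{proof}

In particular $\Psi$ matches \eqref{M} with the sequence $0\to H_1(G)\to K\to\Q(0)\to0$, in which $H_1(G)=\Q(1)\chi_D$. This recovers the outer terms $\Q(0)\chi_D$ and $\Q(-1)$ of $M$. From now on we put $a=\eps^{-2}$ and $e=\Psi(p)$, and we note that
\begin{equation}\label{exp}
a^{1/(4\zeta_F(-1))}=\epst .
\end{equation}

\section{The $l$-adic Realisations}

Restriction to $\Gal(\Qbar/F)$ and Kummer theory identify the group
\[
\Ext^1(\Q_l(-1),\Q_l(0)\chi_D)=H^1(\Gal(\Qbar/\Q),\Q_l(1)\chi_D)
\]
with the norm-one part of $(\varprojlim F^*/F^{*l^m})\otimes_{\Z_l}\Q_l$. The cocycle $\tau_b$ corresponds to $b$.

\begin{proof}[Proof of Theorem \ref{T1}]
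Let $N=l^m$. Lifting paths through the covering $G\to G$, $t\mapsto t^N$, which is defined over $\Q$, gives the usual description of the Galois module of a Kummer motive (cf.\ \cite[10.1, 10.3]{De}):
\[
H_1(G,\{1,a\};\Z/N)=\{(k,y)\in\Z\times G(\Qbar):y^N=a^k\}\big/\langle(N,a)\rangle .
\]
Here a path starting at $1$ is recorded by the end point $y$ of its lift starting at $1$, so $\gamma=(0,\zeta_N)$ and $p=(1,a^{1/N})$. By Lemma \ref{slopes}(i) and \eqref{tau},
\[
\sigma\gamma=\chi_D(\sigma)\alpha(\sigma)\gamma,\qquad\sigma p=p+\tau_a(\sigma)\gamma .
\]
Applying $\Psi$ and using \eqref{exp}, we get in $M_l(1)$
\[
\sigma c=\chi_D(\sigma)\alpha(\sigma)c,\qquad\sigma e=e+\tau_{\epst}(\sigma)c .
\]
So the extension class is $\epst$, and twisting by $\alpha^{-1}$ gives the stated matrix. The matrix is the identity exactly when $\sigma$ fixes $F$ and all $l$-power roots of $1$ and of $\eps$. These generate the Kummer extension attached to any nonzero power of $\eps$, in particular to $\epst$.
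\end{proof}

\section{The Hodge-de Rham Realisation}

The generator $\lambda$ of the right term has two distinguished lifts to $M_B\otimes\C$. One is the lift $s_B\in M_B$ on which the real Frobenius $F_\infty$ acts by $-1$. The other is the lift $s_{dR}$ in the step $\Fil^1$ of the Hodge filtration. The class of $M_\infty$ is the real number $r$ defined by
\[
s_B-s_{dR}=\frac{r}{2\pi i}\,c .
\]
This is the normalisation of \cite[1.5.2]{Cas}, in which the Kummer motive of $b$ has class $\log b$. The computation there starts from the boundary form $dx_1\wedge dx_2$, of period $\sqrt D$, and divides by the Gauss sum $\sqrt D$ at the end. Our generator has period $1$ from the start (Remark \ref{conv}).

\begin{proof}[Proof of Theorem \ref{T2}]
Since $F$ is real, complex conjugation acts on $G(\C)$ by $t\mapsto\bar t$. It fixes $p$ and reverses $\gamma$. After the twist by $\Q(-1)$ the signs are exchanged, so $s_B=e$.

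The line $\Fil^1H^1(G,\{1,a\};\C)$ is spanned by $dt/t$, whose periods on $\gamma$ and $p$ are $2\pi i$ and $\log a$. Its annihilator $\Fil^0K_\C$ is therefore spanned by $p-\frac{\log a}{2\pi i}\gamma$. Applying $\Psi$ and using \eqref{exp}, we get
\[
s_{dR}=e-\frac{\log\epst}{2\pi i}\,c .
\]
Thus $r=\log\epst=-\log\eps/(2\zeta_F(-1))$.
\end{proof}

\section{Kummer-One-Motives}

The same isomorphism gives the comparison with one-motives in \cite[Theorem 3]{Cas}. There it is stated for the $l$-adic realisations, with the Tate twist left implicit. We write $T$ for the realisation functor of \cite[10.1]{De} and ${}^\vee$ for Cartier duality.

\begin{Cor}
We have $M(1)\simeq T\bigl([\Z(\chi_D)\cdot L\to\Pic^0(C)]^\vee\bigr)\otimes\Q$, where the arrow is restriction to $C$.
\end{Cor}

\begin{proof}
The motive $K$ is the rational realisation of $[\Z\to G]$, $1\mapsto\eps^{-2}$. The Cartier dual of this one-motive is $[\Z(\chi_D)\to\mathbb G_m]$, $1\mapsto\eps^{-2}$. By Lemma \ref{slopes}(ii), $L|_C$ is obtained from the trivial bundle on $C'$ by gluing the ends with the constant $\eps^{\pm2}$. The sign depends on the identification $\Pic^0(C)\simeq\mathbb G_m$ and does not affect the isomorphism class of the one-motive. Now apply Theorem \ref{main}.
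\end{proof}

\begin{Rmk}
The proof of Theorem \ref{main} identifies $K$ with the cokernel of $H_2(P)\to H_2(\St,C)$ using only morphisms of pairs and connecting maps. This identification therefore also holds in Nori's category of mixed motives over $\Q$ \cite{HM}.
\end{Rmk}

\end{document}
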